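\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\EE}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\RR}{\mathbb{R}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Convex log-Sobolev inequalities: a direct proof]{A direct proof of the characterization of convex log-Sobolev inequalities on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 60E15. Secondary: 26A51, 26D10.}
\keywords{Convex functions, log-Sobolev inequality, Herbst argument, good-$\lambda$ inequality.}

\begin{abstract}
Shu and Strzelecki characterized the probability measures on the real line which satisfy a modified logarithmic Sobolev inequality for convex functions. We give a short, self-contained proof of their theorem under the same hypotheses. Necessity follows from the Herbst argument applied to a conditional law, and sufficiency from a good-$\lambda$ inequality for the exponential measure. Neither weak transport costs nor Hamilton--Jacobi equations are needed.
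\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a Borel probability measure $\mu$ on $\RR$ and an even convex function $H:\RR\to[0,\infty)$. The modified log-Sobolev inequality with cost $H$ and constant $c>0$ is the estimate
\begin{equation}\label{eq:LSI}
\Ent_\mu(e^{\varphi})\leq\int_\RR H(c\varphi')e^{\varphi}\,d\mu,
\end{equation}
where $\Ent_\mu(g)=\int g\ln g\,d\mu-\int g\,d\mu\,\ln\int g\,d\mu$. For quadratic $H$ and arbitrary smooth $\varphi$ it is the inequality of Gross~\cite{Gross}. Other costs were introduced by Bobkov and Ledoux~\cite{BL} and by Gentil, Guillin, and Miclo~\cite{GGM}. Criteria on the line were found by Bobkov and G\"otze~\cite{BG} and by Barthe and Roberto~\cite{BR}.

If~\eqref{eq:LSI} is required only for convex $\varphi$, we speak of the \emph{convex log-Sobolev inequality}. It holds for many more measures, for instance for all compactly supported ones when $H$ is quadratic~\cite{Ledoux96}. Adamczak~\cite{Ada}, and then Adamczak and Strzelecki~\cite{AS15}, derived it from regularity conditions on the tails of $\mu$. A weaker sufficient condition is due to Gozlan, Roberto, Samson, Shu, and Tetali~\cite{GRSST}, and Shu and Strzelecki~\cite{SS} showed that this last condition is also necessary.

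The proof in~\cite{SS} passes through weak transport-entropy inequalities in both directions. For necessity, $\mu$ is regularized and the Hamilton--Jacobi semigroup is used to derive such an inequality. This is then combined with the convex Poincar\'e inequality and a criterion of Gozlan~\cite{Goz}. For sufficiency one invokes the main theorem of~\cite{GRSST}, which rests on a description of optimal weak couplings, on a discrete log-Sobolev inequality, and again on Hamilton--Jacobi equations and~\cite{Goz}. A result of~\cite{GRST} leads back to~\eqref{eq:LSI}. The purpose of this note is to prove both implications directly, using only calculus and elementary convexity.

To state the theorem, let $\tau(dx)=\frac12e^{-|x|}dx$, write $F_\mu$ and $F_\tau$ for the distribution functions of $\mu$ and $\tau$, and put
\begin{gather*}
U_\mu(x)=\inf\{y\in\RR: F_\mu(y)\geq F_\tau(x)\},\qquad x\in\RR,\\
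\Delta_\mu(h)=\sup_{x\in\RR}\{U_\mu(x+h)-U_\mu(x)\},\qquad h>0.
\end{gather*}
Thus $U_\mu$ is the left-continuous non-decreasing map which pushes $\tau$ forward to $\mu$.

\begin{theorem}[{Shu and Strzelecki \cite[Theorem~1.1]{SS}}]\label{thm:main}
Let $t_0>0$ and let $H:\RR\to[0,\infty)$ be even, convex, and equal to $x^2/4$ on $[-2t_0,2t_0]$. Assume that its Fenchel--Legendre transform $H^*$ is finite, that $H^*(x)/x\to\infty$ as $x\to\infty$, and that for some $A\geq1$ and $\alpha\in(1,2]$,
\begin{equation}\label{eq:scaling}
H(sx)\leq As^\alpha H(x),\qquad x\in\RR,\ s\in[0,1].
\end{equation}
Let $\theta$ be the restriction of $H^*$ to $[0,\infty)$. Then the two properties below are equivalent for every probability measure $\mu$ on $\RR$.
\begin{enumerate}[(i)]
\item The integrals $\int e^{s|x|}d\mu(x)$, $s>0$, are finite and, for some $c>0$, inequality~\eqref{eq:LSI} holds for all smooth convex Lipschitz functions $\varphi:\RR\to\RR$.
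\item For some $b>0$ and all $h>0$,
\begin{equation*}
\Delta_\mu(h)\leq\frac1b\,\theta^{-1}(t_0^2+h).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{remark}
The proof has two ideas. First, inequality~\eqref{eq:LSI} for the functions $\lambda(x-u)_+$ passes to the law of the overshoot above the level $u$, to which the Herbst argument applies. Second, at a given point a convex function is either steep or flat in comparison with its value. At steep points the right-hand side of~\eqref{eq:LSI} controls the entropy pointwise. Around a flat point the function stays large on a long interval, so flat points are exponentially rare.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The test functions $(x-u)_+$ are used in~\cite{Goz, FMNW, SS}, and our bound on the mean overshoot is the computation from~\cite[Lemma~4.4]{SS}. For the Herbst argument see~\cite[Chapter~5]{Ledoux01}. Pulling a convex function back to $\tau$ by $U_\mu$ is an idea of~\cite{GRSST}. The bound~\eqref{eq:ent-psi} is the starting point of~\cite{BL}. It is applied to convex functions in~\cite{AS19}, where lower tails are also estimated by a tangent, as in Step~3 below. Lemma~\ref{lem:shift} is an elementary form of the isoperimetric inequality for $\tau$ (cf.~\cite{Tal}), and the good-$\lambda$ method is due to Burkholder and Gundy~\cite{BuGu}. The closest direct argument for sufficiency is that of~\cite{AS15}, which needs a strictly stronger assumption on $\mu$. To our knowledge, the use of~\eqref{eq:conditional} and of~\eqref{eq:good-lambda} in this problem is new. No result from these works is used without proof.
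\end{remark}

Section~\ref{sec:prelim} fixes the notation. The two implications are proved in Sections~\ref{sec:nec} and~\ref{sec:suf}. In Section~\ref{sec:summary} we put them together and record the constants.

\section{A reminder of convex conjugates and entropy}\label{sec:prelim}

From now on $H$ is as in Theorem~\ref{thm:main} and $U=U_\mu$. We use only two properties of $U:\RR\to\RR$: it is non-decreasing, and it pushes $\tau$ forward to $\mu$.

\subsection{The cost and its conjugate}
The function $H$ is non-decreasing on $[0,\infty)$, and $kH(y)\leq H(ky)$ for $k\geq1$. By definition,
\begin{equation}\label{eq:conj}
\theta(z)=\sup_{y>0}\{yz-H(y)\},\qquad z\geq0.
\end{equation}
For $z\in[0,t_0]$ this gives $\theta(z)=z^2$. Hence $\theta$ is a convex increasing bijection of $[0,\infty)$. Its inverse is concave and vanishes at $0$, so it is subadditive and satisfies $s\theta^{-1}(t)\leq\theta^{-1}(st)$ for $s\in[0,1]$. We write
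\begin{equation*}
\omega(h)=\theta^{-1}(t_0^2+h),\qquad h\geq0.
\end{equation*}
This function is concave and increasing, $\omega(0)=t_0$, and $\omega(h)=o(h)$ as $h\to\infty$.

\subsection{An upper bound for the entropy}
Let
\begin{equation*}
\psi(t)=te^t-e^t+1=\int_0^t se^s\,ds,\qquad t\in\RR.
\end{equation*}
The integral formula shows that $\psi\geq0$ and that
\begin{equation}\label{eq:psi}
\psi(t)\leq\min\{t,t^2\}e^t\quad(t\geq0),\qquad
\psi(t)\leq\min\{1,t^2/2\}\quad(t\leq0).
\end{equation}
Applying the inequality $z\ln z\geq z-1$ to $z=\int e^\varphi d\mu$ we get
\begin{equation}\label{eq:ent-psi}
\Ent_\mu(e^\varphi)\leq\int_\RR\psi(\varphi)\,d\mu.
\end{equation}

\section{From the convex log-Sobolev inequality\\ to the condition on $U_\mu$}\label{sec:nec}

Put $L=A/(\alpha-1)$ and note that $L\geq1$.

\begin{proposition}\label{prop:nec}
If condition (i) of Theorem~\ref{thm:main} holds with constant $c$, then
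\begin{equation*}
\Delta_\mu(h)\leq2c\bigl(1+L\theta^{-1}(h/L)\bigr),\qquad h>0.
\end{equation*}
\end{proposition}

We deduce this from a bound on the Laplace transform of the overshoot.

\begin{lemma}\label{lem:overshoot}
Assume (i), let $X$ have law $\mu$, and let $u\in\RR$ be such that $p=\PP(X>u)\in(0,1/2]$. If $Y$ has the conditional law of $X-u$ given $X>u$, then
\begin{equation*}
\ln\EE e^{\lambda Y}\leq c\lambda+LH(c\lambda),\qquad\lambda>0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $M=M(\lambda)=\EE e^{\lambda Y}$ and $Z=\EE e^{\lambda(X-u)_+}=1-p+pM$. Convolve $x\mapsto\lambda(x-u)_+$ with a smooth probability density supported in $[0,1/n]$. The resulting functions are smooth, convex, and $\lambda$-Lipschitz, they vanish on $(-\infty,u]$, and they converge uniformly to $\lambda(x-u)_+$. So~\eqref{eq:LSI} gives, in the limit,
\begin{equation}\label{eq:hinge}
p\lambda M'-Z\ln Z\leq pH(c\lambda)M.
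\end{equation}

Multiply~\eqref{eq:hinge} by $2/(p\lambda^2)$ and let $\lambda\to0^+$. This yields $\EE Y^2-p(\EE Y)^2\leq c^2/2$. Since $\EE Y^2\geq(\EE Y)^2$ and $p\leq1/2$, we have $\EE Y\leq c$.

Next, convexity of $z\ln z$ gives $Z\ln Z\leq pM\ln M$. Hence $p$ cancels from~\eqref{eq:hinge}:
\begin{equation}\label{eq:conditional}
\lambda M'-M\ln M\leq H(c\lambda)M.
\end{equation}
In other words, $(\lambda^{-1}\ln M)'\leq\lambda^{-2}H(c\lambda)$. As $\lambda^{-1}\ln M\to\EE Y$ for $\lambda\to0^+$, integration and~\eqref{eq:scaling} give
\begin{equation*}
\ln M(\lambda)\leq\lambda\EE Y+\int_0^1\frac{H(sc\lambda)}{s^2}\,ds\leq c\lambda+LH(c\lambda).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
Fix $x\geq0$ and $h>0$, and let $u=U(x)$, $r=U(x+h)-u$. We claim that
\begin{equation}\label{eq:one-side}
r\leq c+cL\theta^{-1}(h/L).
\end{equation}
We may assume that $r>c$. Since $U$ is non-decreasing,
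\begin{equation*}
\tfrac12e^{-x-h}\leq\mu([u+r,\infty))\leq\mu((u,\infty))\leq\tfrac12e^{-x}.
\end{equation*}
Thus Lemma~\ref{lem:overshoot} applies, and $\PP(Y\geq r)\geq e^{-h}$. By Markov's inequality,
\begin{equation*}
\lambda r-h\leq\ln\EE e^{\lambda Y}\leq c\lambda+LH(c\lambda),\qquad\lambda>0.
\end{equation*}
With $y=c\lambda$ this reads $y\frac{r-c}{cL}-H(y)\leq h/L$. Taking the supremum over $y>0$ and using~\eqref{eq:conj}, we obtain~\eqref{eq:one-side}.

As $H$ is even, the law of $-X$ also satisfies (i). It is the image of $\tau$ under the non-decreasing map $x\mapsto-U(-x)$, so~\eqref{eq:one-side} holds for $x+h\leq0$ as well. Finally, if $x<0<x+h$, then $U(x+h)-U(x)$ is at most the sum of the increments of $U$ over $[-h,0]$ and $[0,h]$.
\end{proof}

\section{From the condition on $U_\mu$\\ to the convex log-Sobolev inequality}\label{sec:suf}

Put $K=4\omega(2)/\min\{1,t_0\}$.

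\begin{proposition}\label{prop:suf}
If condition (ii) of Theorem~\ref{thm:main} holds with constant $b$, then condition (i) holds with $c=10K/b$.
\end{proposition}

We need one fact about $H$ and one about $\tau$.

\begin{lemma}\label{lem:young}
For all $t\geq0$ we have $H\bigl(Kt/\omega(t+2)\bigr)\geq\min\{t,t^2\}$.
\end{lemma}

\begin{proof}
Let $t>0$, $s=\min\{1,t\}$, and $z=\theta^{-1}(st)$. Then $s\theta^{-1}(t)\leq z$. Also $s\min\{1,t_0\}\leq z$, because $\theta(s\min\{1,t_0\})\leq s^2\leq st$. By subadditivity of $\theta^{-1}$, and since $\omega(2)\geq t_0$,
\begin{equation*}
s\,\omega(t+2)\leq s\theta^{-1}(t)+s\,\omega(2)\leq z+\frac{z\,\omega(2)}{\min\{1,t_0\}}\leq\frac{Kz}{2}.
\end{equation*}
So $y=Kt/\omega(t+2)$ satisfies $yz\geq2st$, and $H(y)\geq yz-\theta(z)\geq st=\min\{t,t^2\}$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $h>0$ and let $E,S\subset\RR$ be Borel sets such that $0\notin S$ and $[x-h,x+h]\subset S$ for every $x\in E$. Then $\tau(E)\leq e^{-h}\tau(S)$.
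\end{lemma}

\begin{proof}
Every $x\in E$ satisfies $|x|>h$. Hence $x\mapsto x-h\sgn x$ maps $E$ injectively into $S$. It is a translation on each half-line and multiplies the density of $\tau$ by $e^h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suf}]
By (ii), $|U(x)-U(0)|\leq\omega(|x|)/b=o(|x|)$ as $|x|\to\infty$. Therefore all exponential moments of $\mu$ are finite, and so are all the integrals below.

Let $\varphi$ be smooth, convex, and Lipschitz. Adding a constant to $\varphi$ multiplies both sides of~\eqref{eq:LSI} by the same factor, so we may assume that $\varphi(U(0))=0$. Set
\begin{equation*}
f=\varphi\circ U,\qquad g=|\varphi'\circ U|,\qquad a=\frac{2K}{b},\qquad I=\int_\RR H(ag)e^f\,d\tau.
\end{equation*}
Then $f(0)=0$. Since $\varphi$ lies above its tangents, (ii) implies
\begin{equation}\label{eq:tangent}
f(y)\geq f(x)-\frac{g(x)}{b}\,\omega(|x-y|),\qquad x,y\in\RR.
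\end{equation}
We will show that $\int\psi(f)\,d\tau\leq5I$. Let $J=\int_{\{f>0\}}\psi(f)\,d\tau$ and define the set of flat points
\begin{equation*}
B=\Bigl\{x\in\RR:\ f(x)>0,\ \ \frac{g(x)}{b}\,\omega\bigl(f(x)+2\bigr)<\frac{f(x)}2\Bigr\}.
\end{equation*}

\emph{Step 1: steep points.} On $\{f>0\}\setminus B$ we have $ag\geq Kf/\omega(f+2)$. By~\eqref{eq:psi} and Lemma~\ref{lem:young}, $\psi(f)\leq H(ag)e^f$ on this set. Hence it contributes at most $I$ to $J$.

\emph{Step 2: flat points.} Let $t>0$ and $x\in B\cap\{f>t\}$. If $|y-x|\leq t+2$, then $|y-x|\leq f(x)+2$, and~\eqref{eq:tangent} gives $f(y)>f(x)/2>t/2$. Since $f(0)=0$, Lemma~\ref{lem:shift} yields the good-$\lambda$ inequality
\begin{equation}\label{eq:good-lambda}
\tau(B\cap\{f>t\})\leq e^{-t-2}\,\tau(f>t/2),\qquad t>0.
\end{equation}
Recall that $\psi(0)=0$ and $\psi'(t)=te^t$. By Fubini's theorem and~\eqref{eq:good-lambda},
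\begin{align*}
\int_B\psi(f)\,d\tau
&=\int_0^\infty te^t\,\tau(B\cap\{f>t\})\,dt
\leq e^{-2}\int_0^\infty t\,\tau(f>t/2)\,dt\\
&=4e^{-2}\int_0^\infty s\,\tau(f>s)\,ds
\leq\frac23\int_0^\infty se^s\,\tau(f>s)\,ds=\frac23J.
\end{align*}
Together with Step~1 this gives $J\leq I+\frac23J$. As $J$ is finite, $J\leq3I$.

\emph{Step 3: negative values.} By~\eqref{eq:tangent}, $f(y)\geq-g(0)\omega(|y|)/b$. Concavity of $\omega$ gives $\omega(|y|)\leq\omega(2)\max\{1,|y|/2\}$, and hence $\int\omega(|y|)^2\tau(dy)\leq\frac32\omega(2)^2$. Put $t=\min\{1,g(0)\omega(2)/b\}$, so that $t\leq1$ and $ag(0)\geq Kt/\omega(t+2)$. By~\eqref{eq:psi} and Lemma~\ref{lem:young},
\begin{equation*}
\int_{\{f\leq0\}}\psi(f)\,d\tau\leq\min\Bigl\{1,\frac{3g(0)^2\omega(2)^2}{4b^2}\Bigr\}\leq t^2\leq H(ag(0)).
\end{equation*}
Since $\varphi$ is convex, we have $f\geq0$ and $g\geq g(0)$ on a half-line: on $[0,\infty)$ if $\varphi'(U(0))\geq0$, and on $(-\infty,0]$ otherwise. This half-line has $\tau$-measure $1/2$, so $H(ag(0))\leq2I$.

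Combining~\eqref{eq:ent-psi} with Steps~2 and~3, we conclude that
\begin{equation*}
\Ent_\mu(e^\varphi)\leq\int_\RR\psi(f)\,d\tau\leq5I\leq\int_\RR H(5a\varphi')e^\varphi\,d\mu.\qedhere
\end{equation*}
\end{proof}

\section{Summary}\label{sec:summary}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:suf} shows that (ii) implies (i). Conversely, assume (i). Since $1\leq\omega(h)/t_0$ and $\theta^{-1}(h/L)\leq\omega(h)$, Proposition~\ref{prop:nec} gives $\Delta_\mu(h)\leq2c(t_0^{-1}+L)\,\omega(h)$ for all $h>0$, which is (ii).
\end{proof}

\subsection{Dependence of constants}
For every admissible $H$, the implications (i)$\implies$(ii) and (ii)$\implies$(i) hold with
\begin{equation*}
\frac1b=2c\Bigl(\frac1{t_0}+\frac{A}{\alpha-1}\Bigr)
\qquad\text{and}\qquad
c=\frac{40\,\theta^{-1}(t_0^2+2)}{b\min\{1,t_0\}},
\end{equation*}
respectively. For $H(x)=x^2/4$ we can take $L=1$, and Proposition~\ref{prop:nec} becomes $\Delta_\mu(h)\leq2c(1+\sqrt h)$. In this case~\cite[Remark~1.2]{SS} gives $\Delta_\mu(h)\leq16c(\frac23+\sqrt{h/2})$, and the second formula with $210$ in place of $40$. So the quantitative form of the theorem is recovered too.

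\subsection{Further remarks}
The scaling condition~\eqref{eq:scaling} was used only in the last line of the proof of Lemma~\ref{lem:overshoot}. That proof also shows that it suffices to verify~\eqref{eq:LSI} for the mollified versions of $\lambda(x-u)_+$ and $\lambda(u-x)_+$.

In~\cite{SS}, Theorem~\ref{thm:main} is combined with~\cite{GRSST, GRST} to obtain weak transport-entropy inequalities and two-sided concentration for convex functions. Those applications still rely on~\cite{GRSST, GRST} and are not reproved here.

\end{document}
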